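\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\gT}{\fg_{\mathrm T}(\sigma)}
\newcommand{\gE}{\fg_{\mathrm E}(\sigma)}
\newcommand{\gaff}{\widehat{\fg}(\sigma_0)}
\newcommand{\gV}{\mathfrak{glVir}}
\newcommand{\sV}{\mathfrak{slVir}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\p}{\partial}
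\newcommand{\dd}{\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\hyp}{\mathrm{Hyp}}
\newcommand{\csl}{c_{\mathfrak{sl}}}
\newcommand{\cH}{c_{\mathrm{Heis}}}
\newcommand{\cVH}{c_{\mathrm{VH}}}
\newcommand{\cVir}{c_{\mathrm{Vir}}}
\newcommand{\no}[1]{\,{:}\,#1\,{:}\,}
\newcommand{\ct}[1]{\left\langle #1\right\rangle}
\newcommand{\proof}{\noindent{\bf Proof\ \ }}
\newcommand{\qed}{\hfill $\Box$\bigskip}

\title{A Direct Construction of Irreducible Modules for\\ Twisted Toroidal and Extended Affine Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent
{\bf Abstract.} We give a short proof of the theorem of Billig and Lau that thin coverings of affine modules produce irreducible modules for twisted toroidal Lie algebras and twisted toroidal extended affine Lie algebras. The two families are treated together, without assuming the untwisted theory. The argument finds all submodules of the ambient tensor product and needs no condition on weight spaces.

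\bigskip
\noindent{\bf MSC:} 17B67, 17B66.

\noindent{\bf Keywords:} toroidal Lie algebras, extended affine Lie algebras, thin coverings, restricted modules.
\end{small}

\setcounter{section}{-1}
\section{Introduction}

Extended affine Lie algebras (EALAs) are analogues of affine Kac-Moody algebras in which the circle is replaced by a torus. Apart from a family coordinatized by quantum tori, they arise from twisted multiloop algebras by adjoining central elements and derivations \cite{ABFP,Ne}. Adjoining all equivariant vector fields gives the full twisted toroidal Lie algebra $\gT$. Keeping only those of divergence zero gives an EALA $\gE$.

Billig and Lau constructed irreducible modules for both algebras \cite[Thms.~4.1 and 5.1]{BL2}. To define the action, they start from Billig's vertex algebra realizations in the untwisted case \cite{B1,B2} and pass to twisted modules. To prove irreducibility, they show in a series of lemmas that a submodule is invariant under various vertex operators. They then apply a graded-simplicity theorem and a quasifinite density theorem from \cite{BL1}. The parallel proof for $\gE$ is omitted there. Later constructions for related algebras also use twisted modules \cite{BK,PS} or $\phi$-coordinated modules \cite{CLT,CTY} over vertex algebras.

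In this paper we prove both theorems without these tools. The only results we quote are the Sugawara construction for a twisted affine algebra and Schur's lemma. There are two steps.

The first is to write the action of an arbitrary vector field as a single formula, (\ref{rho}). Its ingredients are blocks of a unipotent conjugate of the Jacobian matrix, so the brackets of vector fields can all be checked at once by block multiplication. We leave the four central charges free until the last line. One choice of them gives $\gT$ and another gives $\gE$.

The second is to set the Fock variables equal to zero in every operator of the representation. This turns toroidal operators into affine and Virasoro operators, and shows that the nonzero submodules of the ambient tensor product correspond exactly to the coverings of the affine module. A thin covering is by definition a minimal one, so it gives an irreducible module.

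The modules and the vertex operator formulas are those of \cite{B1,B2,BL2}, and they descend from work of Eswara Rao and Moody \cite{EM} and Larsson \cite{La}. Our first step owes much to Larsson, who represents a larger abelian extension of the vector fields by integrating along an operator-valued curve, using $\mathfrak{gl}_{N+1}$-currents. Lemma \ref{wick} is a computation from the appendix of \cite{La}, redone in Fourier modes. Coordinate forms of our trace identities, and similar correction terms, also appear there. The second step begins with the standard Heisenberg argument, as in \cite{BL2}, where discarding the Fock variables is already used for the $\fg$-valued currents.

Section 1 states the theorem, Sections 2 and 3 carry out the two steps, and Section 4 gives an example.

\section{Twisted Toroidal Algebras and their Modules}

\subsection{The Lie algebras}
Fix $N\geq1$, a finite-dimensional complex simple Lie algebra $\fg$, and commuting automorphisms $\sigma_0,\ldots,\sigma_N$ of $\fg$ of finite orders $m_0,\ldots,m_N$. We write $h^\vee$ for the dual Coxeter number and $(\cdot|\cdot)$ for the invariant form in which long roots have square length $2$. Choose primitive $m_i$th roots of unity $\zeta_i$. For ${\bf r}=(r_0,r)\in\Z\times\Z^N$, let $\fg_{\ol{\bf r}}$ be the subspace on which each $\sigma_i$ acts as $\zeta_i^{r_i}$. Put
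$$\cR=\C[t_0^{\pm1/m_0},t_1^{\pm1},\ldots,t_N^{\pm1}],\qquad
\cR_\Lambda=\C[t_0^{\pm1},t_1^{\pm m_1},\ldots,t_N^{\pm m_N}],$$
and $\Gamma=m_1\Z\times\cdots\times m_N\Z$. We abbreviate $t^r=t_1^{r_1}\cdots t_N^{r_N}$, $\ol r=r+\Gamma$, $d_p=t_p\,\p/\p t_p$, and $k_p=t_p^{-1}\dd t_p$.

The {\em full twisted toroidal Lie algebra} with parameters $\mu,\nu\in\C$ is
$$\gT=\Big(\bigoplus_{\bf r}t_0^{r_0/m_0}t^r\fg_{\ol{\bf r}}\Big)\oplus\cK_\Lambda\oplus\cD_\Lambda,$$
where $\cK_\Lambda=\big(\bigoplus_{p=0}^N\cR_\Lambda k_p\big)/\dd\cR_\Lambda$ and $\cD_\Lambda=\bigoplus_{p=0}^N\cR_\Lambda d_p$. A vector field $\xi=\sum_{a=0}^N\xi^ad_a$ has a Jacobian matrix $J$, with $(p,a)$-entry $d_p\xi^a$. Throughout the paper, $\xi'$ is a second vector field, $\xi''=\xi\xi'-\xi'\xi$, and {\em primes mark the objects attached to $\xi'$ and $\xi''$}. The space $\cK_\Lambda$ commutes with the first two summands, and the other brackets are
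\begin{align}
[gx,hx']&=gh[x,x']+(x|x')\,h\,\dd g,\label{b1}\\
[\xi,gx]&=\xi(g)x,\qquad [\xi,g\,\dd h]=\xi(g)\,\dd h+g\,\dd\xi(h),\label{b2}\\
[\xi,\xi']&=\xi''+\mu\Tr(J\,\dd J')+\nu\Tr J\;\dd\Tr J',\label{b3}
\end{align}
for functions $g,h$ and $x,x'\in\fg$. The {\em twisted toroidal EALA} $\gE$ is the subalgebra in which only vector fields with $\Tr J=0$ are allowed.

\subsection{The three tensor factors}
The twisted affine algebra $\gaff$ is spanned by a central element and the elements $x(j)$ with $x\in\fg_{\ol{\bf r}}$ and $j\in r_0/m_0+\Z$. It is graded by $\Z^N/\Gamma$, with $\deg x(j)=\ol r$. On a module of level $c$,
$$[x(j),x'(k)]=[x,x'](j+k)+cj\delta_{j,-k}(x|x').$$
A module for this algebra, or for the algebra $\gV$ below, is {\em restricted} if each vector is killed by all modes of sufficiently large index. Bounded modules and highest weight modules are restricted.

The first factor is a restricted $\gaff$-module $\W$ of level $c\neq0,-h^\vee$. Write $x(z)=\sum_jx(j)z^{-j-1}$. Since the form is invariant under automorphisms, $\fg$ has homogeneous dual bases $\{x_i\},\{x^i\}$ with $x_i$ and $x^i$ of opposite degrees. Fix a mode index $\kappa_i$ for each $x_i$, and set
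\begin{equation}\label{sug}
\omega_\aff(z)=\frac1{2(c+h^\vee)}\sum_i\Big(\no{x_i(z)x^i(z)}-\frac{\kappa_i}{z}[x_i,x^i](z)-\frac{c}{z^2}\binom{\kappa_i}2\Big),
\end{equation}
where the colons move the modes $x_i(j)$ with $j\geq\kappa_i$ to the right. The Sugawara construction (see \cite[Prop.~1.1 and Example 1.1]{KW}) says that the coefficients of $\omega_\aff(z)=\sum_{n\in\Z}L_\aff(n)z^{-n-2}$ satisfy the Virasoro relations with central charge $c_\aff=c\dim\fg/(c+h^\vee)$, and that $[L_\aff(n),x(j)]=-jx(n+j)$.

The second factor is a restricted module $\cL$, with a central character, for the twisted $\widehat{\mathfrak{gl}}_N$-Virasoro algebra $\gV$. Thus $\cL$ carries operators $L(n)$ and $A(n)$, for $n\in\Z$ and $A\in\mathfrak{gl}_N$, such that
\begin{align}
[L(n),L(m)]&=(n-m)L(n+m)+\delta_{n,-m}\tfrac{n^3-n}{12}\cVir,\nonumber\\
[L(n),A(m)]&=-mA(n+m)-\delta_{n,-m}(n^2+n)\tfrac{\cVH}N\Tr A,\label{glvir}\\
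[A(n),B(m)]&=[A,B](n+m)\nonumber\\
&\qquad+n\delta_{n,-m}\Big(\csl\Tr(AB)+\big(\tfrac{\cH}{N^2}-\tfrac{\csl}N\big)\Tr A\Tr B\Big).\nonumber
\end{align}
We write $L(z)=\sum_nL(n)z^{-n-2}$, and $E_{pa}(z)=\sum_nE_{pa}(n)z^{-n-1}$ for the matrix units. Let $I$ be the identity matrix. A module for the semidirect product $\sV$ of $\widehat{\mathfrak{sl}}_N$ and the Virasoro algebra is the same thing as a $\gV$-module with $I(n)=0$ and $\cH=\cVH=0$. We treat two cases together, with $\csl=1-\mu c$ in both.
\begin{enumerate}
\item[(T)] $\cG=\gT$, and
\begin{gather*}
\cH=N(1-\mu c)-N^2\nu c,\qquad \cVH=N(\tfrac12-\nu c),\\
\cVir=12c(\mu+\nu)-2N-c_\aff.
\end{gather*}
\item[(E)] $\cG=\gE$, and $\cL$ is an $\sV$-module with
$$\cVir=12(1-\tfrac1N)+12\mu c(1+\tfrac1N)-2N-c_\aff.$$
\end{enumerate}

The third factor is $\C[q_1^{\pm1},\ldots,q_N^{\pm1}]\ot\FF$, where $\FF$ is the polynomial algebra in the variables $u_{pj},v_{pj}$ with $1\leq p\leq N$ and $j\geq1$. For $r\in\Z^N$ and $1\leq a\leq N$, it carries the fields
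\begin{align*}
K_0(r,z)&=q^r\exp\Big(\sum_{p,j}r_pu_{pj}z^j\Big)\exp\Big(-\sum_{p,j}r_p\frac{z^{-j}}j\frac\p{\p v_{pj}}\Big),\\
K_a(z)&=\sum_{j\geq1}\Big(ju_{aj}z^{j-1}+\frac\p{\p v_{aj}}z^{-j-1}\Big),\qquad
D_a(z)=\sum_{n\in\Z}D_a(n)z^{-n-1},
\end{align*}
where $D_a(-j)=jv_{aj}$, $D_a(0)=q_a\,\p/\p q_a$, and $D_a(j)=\p/\p u_{aj}$. From now on, the indices $a,b,p$ run from $1$ to $N$ unless stated otherwise. In a product $\no{X(z)Y(z)}$, the terms of $X(z)$ with negative powers of $z$ go to the right of $Y(z)$. Let $\omega_\hyp(z)=\sum_p\no{K_p(z)D_p(z)}$.

\subsection{The main theorem}
On the space
$$\cV=\C[q_1^{\pm1},\ldots,q_N^{\pm1}]\ot\FF\ot\W\ot\cL,$$
define, for $s\in\Gamma$,
\begin{align*}
P_a(s,z)&=\no{D_a(z)K_0(s,z)}+\sum_ps_pE_{pa}(z)K_0(s,z),\\
P_0(s,z)&=\no{\big(\omega_\hyp(z)+\omega_\aff(z)+L(z)\big)K_0(s,z)}\\
&\quad+\sum_ps_p\Big(\sum_aK_a(z)E_{pa}(z)+(\mu c-1)\p_zK_p(z)\Big)K_0(s,z).
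\end{align*}
The action prescribed in \cite{BL2} is as follows. In both cases,
\begin{equation}\label{act}
\begin{gathered}
\sum_jt_0^jt^sk_0z^{-j}\mapsto cK_0(s,z),\qquad
\sum_jt_0^jt^sk_az^{-j-1}\mapsto cK_a(z)K_0(s,z),\\
\sum_{j\in r_0/m_0+\Z}t_0^jt^rx\,z^{-j-1}\mapsto x(z)K_0(r,z)\qquad(x\in\fg_{\ol{\bf r}}).
\end{gathered}
\end{equation}
In case (T),
\begin{equation}\label{actT}
\begin{aligned}
\sum_jt_0^jt^s(d_a-\nu s_ak_0)z^{-j-1}&\mapsto P_a(s,z),\\
\sum_jt_0^jt^s\big(-d_0+(\mu+\nu)(j+\tfrac12)k_0\big)z^{-j-2}&\mapsto P_0(s,z).
\end{aligned}
\end{equation}
In case (E), with $e_j=\mu(j+\frac12)+\frac{N-1+\mu c}{2cN}$,
\begin{equation}\label{actE}
\begin{aligned}
\sum_jt_0^jt^s(s_bd_a-s_ad_b)z^{-j-1}&\mapsto s_bP_a(s,z)-s_aP_b(s,z),\\
\sum_jt_0^jt^s(jd_a-s_ad_0+s_ae_jk_0)z^{-j-2}&\mapsto s_aP_0(s,z)-(z^{-1}+\p_z)P_a(s,z).
\end{aligned}
\end{equation}
The list (\ref{actE}) omits the degree derivations. Of these, $d_a$ acts as $D_a(0)$, and $-d_0$ acts as the coefficient of $z^{-2}$ in $P_0(0,z)$, up to an additive constant.

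Call a family $U=\{U_{\ol r}\ |\ \ol r\in\Z^N/\Gamma\}$ of subspaces of $\W$ {\em stable} if $\gaff_{\ol s}\,U_{\ol r}\subseteq U_{\ol r+\ol s}$ for all $\ol r,\ol s$. A {\em covering} is a stable family whose sum is $\W$. It is {\em thin} if it is minimal among coverings under termwise inclusion \cite{BL1}. For a stable family $U$, let
$$\cM(U)=\bigoplus_{r\in\Z^N}q^r\ot\FF\ot U_{\ol r}\ot\cL.$$

\begin{theorem}\label{main}
Let $\W$ be a restricted $\gaff$-module of level $c\neq0,-h^\vee$, and let $\cG$ and the restricted module $\cL$ be as in {\rm(T)} or {\rm(E)}.
\begin{enumerate}
\item[{\rm(i)}] The formulas above make $\cV$ a $\cG$-module.
\item[{\rm(ii)}] If $\cL$ is irreducible, the $\cG$-submodules of $\cV$ are exactly the spaces $\cM(U)$, where $U$ is a stable family.
\item[{\rm(iii)}] If $\cL$ and $\W$ are irreducible, then $\cM(U)$ is an irreducible $\cG$-module if and only if $U$ is a thin covering of $\W$.
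\end{enumerate}
\end{theorem}

Theorems 4.1 and 5.1 of \cite{BL2} are the ``if'' part of (iii) in cases (T) and (E), for $\W$ bounded and $\cL$ of highest weight.

\section{Construction of the Representations}

We first define the action by a closed formula, then check the brackets, and finally recover (\ref{act})--(\ref{actE}). This will prove Theorem \ref{main}(i).

\subsection{A formula for the action}
For a series $F=\sum_nF_nz^n$, write $\dot F=z\p_zF$ and $\ct F=F_0$. Then $\langle\dot F\rangle=0$. Put $y^a=zK_a(z)$ and $y^0=1$, and let $y$ be the row vector $(y^1,\ldots,y^N)$.

Let $\cA$ be the algebra of series generated by $z^{\pm1/m_0}$, the $K_0(r,z)$, the $y^a$, and their derivatives. The coefficients of these series involve only the commuting operators $q^r$, $u_{pj}$, and $\p/\p v_{pj}$. Moreover,
\begin{equation}\label{trunc}
F_nw=0\quad\hbox{for }n\ll0\qquad(F\in\cA,\ w\in\cV).
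\end{equation}
The substitution $t_0\mapsto z$, $t^r\mapsto K_0(r,z)$ is a homomorphism $\cR\to\cA$, and we use the same letter for $g\in\cR$ and its image. The definitions of the fields give
\begin{equation}\label{basic}
\dot g=\sum_{p=0}^Ny^pd_pg,\qquad[D_a(n),g]=z^nd_ag,\qquad[D_a(n),y^b]=\delta_{ab}\,nz^n.
\end{equation}

Let $\omega(n)=L_\aff(n)+L(n)$. For $X=x$, $E_{pa}$, or $\omega$, and $F\in\cA$, set
$$X[F]=\sum_nF_nX(n).$$
This sum is finite on each vector, by (\ref{trunc}) and restrictedness. The $F_n$ commute with one another and with the $X(n)$, so commutators of such sums are computed as if the $F_n$ were scalars. For an $N\times N$ matrix $M=(M^{pa})$ and a row vector $Q=(Q^a)$ over $\cA$, set
$$E[M]=\sum_{p,a}E_{pa}[M^{pa}],\qquad D[Q]=\sum_{a,n}\no{D_a(n)Q^a_n}.$$
Here $D_a(n)$ stands on the left if $n<0$ and on the right otherwise, so this sum is also finite on each vector.

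To a vector field $\xi\in\cD_\Lambda$ we attach
$$f=\xi^0,\quad Q^a=\xi^a-fy^a,\quad\alpha^p=d_pf,\quad M^{pa}=d_p\xi^a-\alpha^py^a,\quad T=\Tr M,$$
and we regard $\alpha$ as a column vector. The central charges enter through
$$\lambda_1=1-\csl,\quad\lambda_2=\frac\csl N-\frac\cH{N^2},\quad\lambda_3=\frac12-\frac\cVH N,\quad\lambda_4=\frac{\cVir+c_\aff+2N}{12}.$$
In both cases $\lambda_1=\mu c$, and
\begin{equation}\label{lambda}
(\lambda_2,\ \lambda_3,\ \lambda_4-\lambda_1)=
\begin{cases}(\nu c,\ \nu c,\ \nu c)&\hbox{in case (T)},\\[2pt]
\big(\frac{1-\mu c}N,\ \frac12,\ 1-\frac{1-\mu c}N\big)&\hbox{in case (E)}.\end{cases}
\end{equation}

\begin{proposition}\label{rep}
The following formulas define a representation of $\cG$ on $\cV$:
\begin{equation}\label{rho}
\begin{gathered}
\rho(gk_p)=c\ct{gy^p}\quad(0\leq p\leq N),\qquad\rho(gx)=x[g],\\
\rho(\xi)=D[Q]+E[M]-\omega[f]+\ct{\lambda_3T+\tfrac12\lambda_4f-\lambda_1\dot y\alpha}.
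\end{gathered}
\end{equation}
\end{proposition}

\subsection{The brackets}
The proof uses two lemmas. For $F\in\cA$, write $\delta F=[D[Q],F]$. By (\ref{basic}), $\delta$ is a derivation of $\cA$ that commutes with the dot, and $\delta g=\sum_aQ^ad_ag$, $\delta y=\dot Q$. Hence the derivation
$$F\mapsto\delta F+f\dot F$$
agrees with $\xi$ on $\cR$, and we denote it by $\xi$ as well. Since $(fF\dot G)^{\textstyle\cdot}$ has no constant term,
\begin{equation}\label{lie}
\delta\langle F\dot G\rangle=\big\langle\xi(F)\,\dot G+F\,\xi(G)^{\textstyle\cdot}\big\rangle\qquad(F,G\in\cA).
\end{equation}

All the central terms that occur will have the form
\begin{align*}
C(l_1,l_2,l_3,l_4)&=\sum_{k\in\Z}\Big(-l_1k\Tr(M_kM'_{-k})-l_2k\,T_kT'_{-k}+l_4(k^3-k)f_kf'_{-k}\\
&\hspace{3.5em}-l_3\big((k^2+k)f_kT'_{-k}-(k^2-k)T_kf'_{-k}\big)\Big)\\
&=\Big\langle l_1\Tr(M\dot M')+l_2T\dot T'+l_4(\dot f\ddot f'+f\dot f')\\
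&\hspace{3.5em}+l_3(\dot f\dot T'+T\ddot f'+f\dot T'-f'\dot T)\Big\rangle.
\end{align*}

\begin{lemma}\label{wick}
$\big[D[Q],D[Q']\big]=D[\delta Q'-\delta'Q]+C(1,0,\frac12,\frac N6)$.
\end{lemma}
\proof
For $i=(a,n)$, write $D_i=D_a(n)$ and $Q_i=Q^a_n$. Let $\epsilon_i$ be $1$ if $n<0$ and $0$ otherwise, so that $\no{D_iF}=FD_i+\epsilon_i[D_i,F]$. Use the same notation for $j=(b,m)$. Since the $D_i$ commute,
\begin{multline*}
\big[\no{D_iQ_i},\no{D_jQ'_j}\big]=\no{D_j\big(Q_i[D_i,Q'_j]\big)}-\no{D_i\big(Q'_j[D_j,Q_i]\big)}\\
+(\epsilon_i-\epsilon_j)[D_j,Q_i][D_i,Q'_j].
\end{multline*}
By (\ref{basic}), $[D_i,Q'_j]$ is the $(a,b)$-entry of $M'_{m-n}-nf'_{m-n}I$.

On a fixed vector, each of the three terms vanishes for all but finitely many $(i,j)$. Indeed, the first requires $m$ to be bounded above, and then $n$ and $m-n$ to be bounded below by (\ref{trunc}). The second is similar. The third requires $|m-n|$ to be bounded and exactly one of $m,n$ to be negative. We may therefore sum the terms separately.

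The first two give $D[\delta Q'-\delta'Q]$. In the third, the pairs with $n-m=k\geq0$ contribute
$$-\sum_{n=0}^{k-1}\Tr\Big(\big(M_k+(k-n)f_kI\big)\big(M'_{-k}-nf'_{-k}I\big)\Big).$$
The sums of $k-n$, $n$, and $n(k-n)$ over this range are $\frac{k^2+k}2$, $\frac{k^2-k}2$, and $\frac{k^3-k}6$. So this is the $k$th term of $C(1,0,\frac12,\frac N6)$. The case $k<0$ follows by interchanging $\xi$ and $\xi'$.
\qed

For $F=f$, $T$, or $\dot y\alpha$, put $\Delta F=\ct{\delta F'-\delta'F-F''}$. This is the amount that a summand $\ct F$ of $\rho(\xi)$ contributes to $[\rho(\xi),\rho(\xi')]-\rho(\xi'')$.

\begin{lemma}\label{frame}
We have $\Tr J=\dot f+T$, and
\begin{gather*}
f''=\xi(f')-\xi'(f),\quad Q''=\delta Q'-\delta'Q,\quad M''=\xi(M')-\xi'(M)+[M,M'],\\
\Delta f=-2\langle f\dot f'\rangle,\qquad\Delta T=-\langle f\dot T'-f'\dot T\rangle,\\
\Delta(\dot y\alpha)=\big\langle\dot f\ddot f'+\Tr(M\dot M')-\Tr(J\dot J')\big\rangle.
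\end{gather*}
\end{lemma}
\proof
The formula for $f''$ is the $d_0$-component of the definition of $\xi''$. Let $\beta=\xi(y)=\dot Q+f\dot y$, so that $\beta^a=\dot\xi^a-\dot fy^a$. Then
$$\delta Q'^a=\xi(Q'^a)-f\dot Q'^a=\xi(\xi'^a)-\xi(f')y^a-(f'\beta+f\beta'-ff'\dot y)^a.$$
The last term is symmetric in $\xi$ and $\xi'$, which gives the formula for $Q''$.

Next, consider the block matrices
$$Y=\begin{pmatrix}0&y\\0&0\end{pmatrix},\qquad
H=(1+Y)J(1-Y)=\begin{pmatrix}\dot f&\beta\\\alpha&M\end{pmatrix},$$
where the last equality uses the formula for $\dot g$ in (\ref{basic}). As $Y^2=0$, the matrix $H$ is conjugate to $J$, and so $\Tr J=\dot f+T$. For any derivation $\p$ of $\cA$,
\begin{equation}\label{gauge}
(1+Y)(\p J)(1-Y)=\p H-[\p Y,H].
\end{equation}
The product rule gives
\begin{equation}\label{jac}
J''=\xi(J')-\xi'(J)+[J,J'].
\end{equation}
Conjugate (\ref{jac}) by $1+Y$, apply (\ref{gauge}), and take lower right blocks:
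$$M''=\big(\xi(M')+\alpha'\beta\big)-\big(\xi'(M)+\alpha\beta'\big)+\big([M,M']+\alpha\beta'-\alpha'\beta\big).$$
This is the formula for $M''$. Its trace gives $\Delta T$, and the formula for $f''$ gives $\Delta f$.

Finally, apply (\ref{gauge}) to $\dot J'$. Since $\dot Y$ commutes with $Y$,
$$\Tr(J\dot J')=\Tr(H\dot H')+\Tr\big(\dot Y[J,J']\big).$$
Expanding the first trace in blocks and the second by (\ref{jac}), we get
$$\Tr(J\dot J')=\dot f\ddot f'+\Tr(M\dot M')+\Big(\beta\dot\alpha'+\dot\beta'\alpha+\dot y\big(\alpha''-\xi(\alpha')+\xi'(\alpha)\big)\Big).$$
By (\ref{lie}), $\delta\langle\dot y\alpha'\rangle=\langle\dot y\,\xi(\alpha')-\beta\dot\alpha'\rangle$ and $\delta'\langle\dot y\alpha\rangle=\langle\dot y\,\xi'(\alpha)+\dot\beta'\alpha\rangle$. The expression in large parentheses therefore has constant term $-\Delta(\dot y\alpha)$.
\qed

\noindent{\bf Proof of Proposition \ref{rep}\ \ }
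By (\ref{basic}), $\rho(g\,\dd h)=c\langle g\dot h\rangle$. This vanishes for $g=1$, so $\rho$ is well defined on $\cK_\Lambda$. These operators commute with one another and with every $x[g]$. The affine and Sugawara relations give
\begin{align*}
\big[x[g],x'[h]\big]&=[x,x'][gh]+c(x|x')\ct{h\dot g},\\
\big[\rho(\xi),x[g]\big]&=x[\delta g+f\dot g]=x[\xi(g)].
\end{align*}
Together with (\ref{lie}), this proves (\ref{b1}) and (\ref{b2}).

For (\ref{b3}), let $\rho_0(\xi)=D[Q]+E[M]-\omega[f]$. The central terms of (\ref{glvir}) and of the Sugawara operators contribute $C\big(-\csl,\lambda_2,-\frac\cVH N,\frac{\cVir+c_\aff}{12}\big)$ to $[\rho_0(\xi),\rho_0(\xi')]$. Adding the term from Lemma \ref{wick}, we obtain
\begin{align*}
[\rho_0(\xi),\rho_0(\xi')]&=D[\delta Q'-\delta'Q]-\omega\big[\delta f'-\delta'f+f\dot f'-f'\dot f\big]\\
&\quad+E\big[\delta M'-\delta'M+f\dot M'-f'\dot M+[M,M']\big]+C(\lambda_1,\lambda_2,\lambda_3,\lambda_4).
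\end{align*}
By Lemma \ref{frame}, the first three terms add up to $\rho_0(\xi'')$. The remaining part of $\rho$ contributes $\lambda_3\Delta T+\frac12\lambda_4\Delta f-\lambda_1\Delta(\dot y\alpha)$. By the same lemma,
\begin{multline*}
[\rho(\xi),\rho(\xi')]-\rho(\xi'')=\mu c\big\langle\Tr(J\dot J')\big\rangle\\
+\big\langle\lambda_2T\dot T'+\lambda_3(\dot f\dot T'+T\ddot f')+(\lambda_4-\lambda_1)\dot f\ddot f'\big\rangle.
\end{multline*}
Now use (\ref{lambda}) and $\Tr J=\dot f+T$. In case (T), the second line equals $\nu c\langle\Tr J\,\Tr\dot J'\rangle$. In case (E), we have $T=-\dot f$ and $T'=-\dot f'$, so it equals $(\lambda_2-2\lambda_3+\lambda_4-\lambda_1)\langle\dot f\ddot f'\rangle=0$. In both cases, this is (\ref{b3}).
\qed

\subsection{The generating fields}
It remains to see that $\rho$ is the action of Section 1. For (\ref{act}), this is a comparison of coefficients. For the vector fields we must reorder one product: with $G=K_0(s,z)$,
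\begin{equation}\label{reorder}
\no{\omega_\hyp(z)G}=\sum_p\no{D_p(z)\big(K_p(z)G\big)}+\sum_ps_p\big(\p_zK_p(z)\big)G.
\end{equation}
To check this, write $\omega_\hyp(z)=\sum_{p,k,n}\no{D_p(n)y^p_k}z^{k-n-2}$. On the left side of (\ref{reorder}), $D_p(n)$ precedes $G$ when $n<k-1$. In the first sum on the right, it does so when $n<0$. Each exchange contributes $s_py^p_kz^{k-2}G$, and the signed number of exchanges is $k-1$. This accounts for the second sum.

Let $g=t_0^jt^s\in\cR_\Lambda$. For $\xi=gd_a$, we have $f=0$ and $T=s_ag$. For $\xi=gd_0$, we have $Q=-gy$, $\alpha^p=s_pg$, $M=-\alpha y$, and $T=-y\alpha=jg-\dot g$. Using (\ref{reorder}) and $z^2\p_zK_p=\dot y^p-y^p$, formula (\ref{rho}) becomes
\begin{align*}
\rho(gd_a)&=\ct{z^{j+1}P_a(s,z)}+\lambda_3s_a\ct g,\\
\rho(gd_0)&=-\ct{z^{j+2}P_0(s,z)}+\big((\lambda_1+\lambda_3)j+\tfrac12\lambda_4\big)\ct g.
\end{align*}
In case (T), this is (\ref{actT}). In case (E), the terms with $\lambda_3$ cancel in combinations of divergence zero, and $\lambda_1j+\frac12\lambda_4=ce_j$. This gives (\ref{actE}), and $g=1$ gives the degree derivations. Theorem \ref{main}(i) is proved.

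\section{Submodules and Irreducibility}

We now prove parts (ii) and (iii) of Theorem \ref{main}. By (\ref{sug}), $L_\aff(n)$ acts on each vector as a finite sum of products of elements of $\gaff$, each product having total degree $\ol0$. It therefore preserves each member of a stable family $U$. Formula (\ref{rho}) then shows that $\cM(U)$ is a submodule of $\cV$.

\bigskip

\noindent{\bf Proof of Theorem \ref{main}(ii)\ \ }
Let $\cN\subseteq\cV$ be any submodule. The elements $t_0^nd_a$ and $t_0^nk_a$ of $\cG$ act as $D_a(n)$ and $cy^a_{-n}$. Since $c\neq0$, the space $\cN$ is invariant under $q_a\,\p/\p q_a$, and under multiplication and differentiation by each variable of $\FF$. By Taylor's formula, it is also invariant under the map $\pi$ that sets these variables equal to zero. Differentiating and then applying $\pi$ extracts the coefficient of any monomial. Hence
$$\cN=\bigoplus_{r\in\Z^N}q^r\ot\FF\ot\cN_r$$
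for some subspaces $\cN_r\subseteq\W\ot\cL$.

Fix $r$. If $X\in\cG$ has degree $s\in\Z^N$ in $t_1,\ldots,t_N$, define an operator $\ol X$ on $\W\ot\cL$ by
$$\pi\rho(X)(q^r\ot1\ot w)=q^{r+s}\ot1\ot\ol Xw.$$
Then $\ol X\cN_r\subseteq\cN_{r+s}$. For $g=t_0^jt^s$, we have $\pi(gq^r)=z^jq^{r+s}$ and $\pi(gy^aq^r)=0$. The first and last terms of $\rho(\xi)$ do not involve $\W\ot\cL$, so they contribute only scalars. We can now read off from (\ref{rho}) that
\begin{equation}\label{bars}
\ol{t^sk_0}=c,\qquad\ol{gx}=x(j),\qquad\ol{gd_a}\equiv\sum_ps_pE_{pa}(j),\qquad\ol{gd_0}\equiv-\omega(j),
\end{equation}
where $\equiv$ is equality modulo scalars. In case (E), we use the last two formulas only in combinations of divergence zero.

The first formula, for all $s\in\Gamma$, shows that $\cN_r$ depends only on $\ol r$. The second shows that $\gaff_{\ol s}\,\cN_{\ol r}\subseteq\cN_{\ol r+\ol s}$. In particular, $L_\aff(j)$ preserves $\cN_{\ol r}$.

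Taking $X=t_0^jt_p^{m_p}d_a$ shows that $E_{pa}(j)$ preserves $\cN_{\ol r}$. In case (E), this choice is allowed only for $p\neq a$. That suffices, since these matrices generate $\mathfrak{sl}_N$ and $I(j)=0$. Finally, $X=t_0^jt_1^{m_1}(m_1d_0-jd_1)$ has divergence zero, and it shows that $\omega(j)$ preserves $\cN_{\ol r}$. Hence so does $L(j)$.

Thus $\cN_{\ol r}$ is a $\gV$-submodule of $\W\ot\cL$, which is a direct sum of copies of $\cL$. It is therefore a sum of images of homomorphisms $\cL\to\W\ot\cL$. The irreducible module $\cL$ has at most countable dimension, so its endomorphisms are scalars by Schur's lemma. Each such homomorphism thus has the form $\ell\mapsto w\ot\ell$. It follows that $\cN_{\ol r}=U_{\ol r}\ot\cL$ for a subspace $U_{\ol r}\subseteq\W$. The family $U$ is stable by the second formula of (\ref{bars}), and $\cN=\cM(U)$.
\qed

\noindent{\bf Proof of Theorem \ref{main}(iii)\ \ }
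The sum of a stable family is a submodule of $\W$. As $\W$ is irreducible, the nonzero stable families are precisely the coverings. By (ii), $U\mapsto\cM(U)$ is a bijection from the coverings to the nonzero submodules of $\cV$, and it preserves inclusions in both directions. Minimal coverings therefore correspond to irreducible submodules.
\qed

\section{Example: Twisting by an Involution}

Let $N=1$ and $m_1=2$, as for the two EALAs of Clifford type worked out in \cite[Section 6]{BL2}, and let $\W$ and $\cL$ be irreducible. For any covering $\{U_{\ol0},U_{\ol1}\}$, the intersection $U_{\ol0}\cap U_{\ol1}$ is a submodule of $\W$. So the covering is either $\{\W,\W\}$ or a $\Z/2\Z$-grading of the module $\W$.

If $\W$ has no such grading, Theorem \ref{main} shows that $\cV$ itself is irreducible. If it has one, then the grading and its shift are both thin, and $\cV$ is the direct sum of the two corresponding irreducible modules.

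\end{document}
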